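\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Global Existence and Inviscid Limit for Large Data\\
in a Sharply Causal Relativistic Navier-Stokes Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the second-order hyperbolic Navier-Stokes-Fourier equations of Freist\"uhler and Temple
for the pure radiation fluid, with a constant ratio $\eta/s$ of viscosity to entropy density and
with the heat conductivity for which all characteristic speeds equal the speed of light. To first
order in gradients this theory is equivalent to the Bemfica-Disconzi-Noronha model. We show that
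plane-symmetric data of arbitrary size, subject only to explicit one-sided gradient conditions,
have (i) global smooth solutions, which (ii) obey an exact second law of thermodynamics and (iii)
converge strongly, along subsequences, to entropy solutions of the relativistic Euler equations as
$\eta/s\to0$. The limit is global in time, may contain interacting shocks of any strength, and
allows for vacuum. Periodic solutions of any amplitude return to equilibrium. The results hold for
every linear pressure law $p=c^2\rho$ with $0<c<1$.
\end{abstract}

\newpage
\section{Introduction}
Second-order hyperbolic systems
\begin{equation}\label{NS}
\pa_\beta(T^{\alpha\beta}+\Delta T^{\alpha\beta})=0,\qquad
T^{\alpha\beta}=(\rho+p)u^\alpha u^\beta+pg^{\alpha\beta},
\end{equation}
have been put forward as causal counterparts of the Navier-Stokes equations by Freist\"uhler and
Temple \cite{FT14,FT18}, by Bemfica, Disconzi, and Noronha (BDN) \cite{BDN}, and by Kovtun
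\cite{K}. We consider them for fluids with a constant sound speed $0<c<1$,\footnote{The metric
has signature $(-+++)$. A common constant factor in $\rho,p,s$ drops out of all equations.}
\[
p=c^2\rho,\qquad s=\theta^{1/c^2},\qquad h:=\rho+p=\theta s,
\]
where $\theta$ is the temperature and $s$ the entropy density. Pure radiation has $c^2=1/3$.

Whether such a theory describes shock waves correctly has mostly been tested on traveling waves.
Freist\"uhler \cite{F} found that in the strictly causal BDN model some Lax shocks have no
profile, and suggested that sharply causal tunings, in which a characteristic speed is luminal,
are preferable. Behind this test lies a more general question: do large solutions of \eqref{NS}
stay smooth, and do they converge to entropy solutions of the Euler equations
\begin{equation}\label{E}
\pa_\beta T^{\alpha\beta}=0,\qquad \pa_\beta(su^\beta)\ge0
\end{equation}
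when the dissipation is switched off? For the classical barotropic Navier-Stokes equations in one
dimension the answers go back to Kanel' \cite{Ka} and to Chen and Perepelitsa \cite{CP}.

We answer both questions, in plane symmetry, for the dissipation tensor
\begin{equation}\label{DT}
\Delta T^{\alpha\beta}
=-\eps\left(\pa^\alpha J^\beta+\pa^\beta J^\alpha-g^{\alpha\beta}\pa_\mu J^\mu\right),
\qquad J^\alpha=su^\alpha,
\end{equation}
with a constant $\eps>0$. As the appendix shows, this is exactly the tensor of \cite{FT18} with
shear viscosity, bulk viscosity, and heat conductivity
\begin{equation}\label{coeff}
\eta=\eps s,\qquad \zeta=2\left(\tfrac13-c^2\right)\eta,\qquad \chi=\eta/(c^2\theta).
\end{equation}
For pure radiation, $\zeta=0$, and \eqref{DT} differs from the conformal BDN tensor by a
first-order change of hydrodynamic frame. With \eqref{DT}, system \eqref{NS} becomes
\begin{equation}\label{wave}
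\pa_\beta T^{\alpha\beta}=\eps\,\Box J^\alpha,\qquad \Box=-\pa_t^2+\Delta,
\end{equation}
so that \emph{all} characteristic speeds are luminal.

From now on the fields depend only on $(t,x)=(x^0,x^1)$, and $u=(\cosh\phi,\sinh\phi,0,0)$. We
write $\pa_\pm=\pa_t\pm\pa_x$, and $V^\pm=V^0\pm V^1$ for any vector $V$. Thus
$J^\pm=se^{\pm\phi}$, and a smooth solution is a smooth map $J$ into the quadrant $J^\pm>0$.
Cauchy data consist of $J$ and $\pa_tJ$ at $t=0$. Some condition on them is indispensable: for a
homogeneous fluid at rest, the total energy density $\rho+\eps\pa_ts$ is constant, and if it is
negative, $s$ reaches zero in finite time. We call data, or a solution, \emph{admissible} if at
every point and for both signs
\begin{equation}\label{adm}
2\eps s\,\pa_\pm u^\pm<p\qquad\text{and}\qquad 2\eps\,\pa_\pm J^\pm>p-\rho .
\end{equation}
These conditions are invariant under boosts. They restrict neither the amplitude nor the rate of
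compression. Indeed, any smooth $\theta>0$ and $\phi$ with $2\eps s\,\pa_x\phi<p\cosh\phi$ can be
completed to admissible data, by choosing $\pa_t\phi$ so as to meet the first pair of inequalities
and then $\pa_ts$ large enough. We shall see that \eqref{adm} makes the quantities
\begin{equation}\label{XY}
X_\pm=1+\frac{2\eps\,\pa_\mp J^\pm}{he^{\pm2\phi}},\qquad
Y_\pm=1+\frac{2\eps\,\pa_\mp J^\mp}{\rho-p}
\end{equation}
positive. We say that admissible data have \emph{size at most $M$} if the Riemann invariants
$w_\pm$ and their viscous modifications $W_\pm$,
\begin{equation}\label{wW}
w_\pm=c\ln s\pm\phi,\qquad
W_\pm=w_\pm+\frac12\ln X_\pm-\frac{(1-c)^2}{2(1+c^2)}\ln Y_\pm,
\end{equation}
are all bounded above by $M$. Our results are the following.

\begin{theo}
For any $\eps>0$ and any smooth admissible data,\\
(i) system \eqref{wave} has a unique smooth solution on $[0,\infty)\times\R$, and this solution is
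admissible,\\
(ii) if the data have size at most $M$, then $w_\pm,W_\pm\le M$ everywhere, and in particular
$\theta^{1/c}e^{|\phi|}\le e^M$,\\
(iii) the current $S$ with components
\[
S^\pm=\tfrac12J^\pm\bigl(1+X_\pm^{1/2}Y_\pm^{\delta/2}\bigr),\qquad \delta=\frac{1-c^2}{1+c^2},
\]
satisfies $\pa_\beta S^\beta\ge0$, with equality only at points where the gradient of $J$
vanishes.
\end{theo}

Let $\Omega_M$ be the set of states with $w_\pm\le M$, together with the vacuum $J=0$, at which
$T^{\alpha\beta}=0$.

\begin{theo}
Let $J_\eps$, $\eps\to0$, solve \eqref{wave} with smooth admissible data of size at most $M$, for
which $\eps\,\pa_\beta J_\eps(0,\cdot)$, $\beta=0,1$, are uniformly bounded. Then the following
holds.\\
(i) A subsequence of $J_\eps$ converges almost everywhere and in all $L^q_{loc}$, $q<\infty$, to a
weak solution $J:(0,\infty)\times\R\to\Omega_M$ of \eqref{E}. The viscous stresses
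$\Delta T^{\alpha\beta}$ tend to zero in $L^1_{loc}$.\\
(ii) If $J_\eps(0,\cdot)\to J_{in}$ and $\eps\,\pa_\beta J_\eps(0,\cdot)\to0$ almost everywhere,
then for all $0\le\Phi\in C_c^\infty(\R^2)$
\[
\iint_{t>0}T^{\alpha\beta}(J)\,\pa_\beta\Phi+\int_{t=0}T^{\alpha0}(J_{in})\,\Phi=0,\qquad
\iint_{t>0}J^\beta\pa_\beta\Phi+\int_{t=0}J_{in}^0\,\Phi\le0 .
\]
(iii) Every measurable function $J_{in}:\R\to\Omega_{M-1}$ is the limit, as in (ii), of such data.
\end{theo}

\begin{theo}
Fix $\eps>0$. Every solution with smooth, admissible, periodic data converges as $t\to\infty$, in
$L^q$ of a period for all $q<\infty$, to the constant state with the same total energy and
momentum.
\end{theo}

To our knowledge, the global results available for the theories of \cite{FT14,FT18,BDN,K} concern
traveling waves and small perturbations of special solutions. Homogeneous states are stable in
three dimensions \cite{Sr,FS}. All Lax shocks have profiles in the Freist\"uhler-Temple theory
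\cite{FT24}, whereas sharply causal BDN models have shocks whose profiles oscillate if they exist
\cite{P}. The stability of small-amplitude profiles is treated in \cite{Ba,SZ}. For the related
mixed-order system $\pa_\beta T^{\alpha\beta}=\eps\Box u^\alpha$, Chaddha and Reintjes \cite{CR}
obtain profiles and small global solutions, and LeFloch and Pascual-de-Zulueta \cite{LP} establish
the inviscid limit for Riemann data with a self-similar viscosity coefficient. Entropy solutions
of the Euler equations themselves are known to exist for large data \cite{ST,LY,CS}. Those
constructions use the Glimm scheme or a parabolic artificial viscosity, which is neither causal
nor Lorentz invariant.

Our general strategy, invariant regions followed by compensated compactness, is that of Tartar
\cite{T} and DiPerna \cite{DP}. The use of separate states and entropies for the two directions of
propagation is inspired by Serre's treatment of semilinear relaxation \cite{Se}. Here, however,
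the relaxation rates are matrices that depend on the state and degenerate at vacuum, and convexity
alone yields neither an invariant region nor a sign for the entropy production. The key new fact
is that the gradient conditions \eqref{adm} propagate and that they supply both. Exponential
entropies and analytic continuation in their parameter were used for the classical isothermal gas
by Huang and Wang \cite{HW}, and LeFloch and Yamazaki \cite{LY} developed a compactness framework
for the relativistic one. We include a short self-contained reduction of the Young measure, because
we control only the entropies close to the physical one.

Section 2 rewrites the equations along light rays. Section 3 proves global existence and shows
that shocks of all strengths have admissible profiles. Section 4 constructs the entropy currents,
and Section 5 proves Theorems 2 and 3. An appendix relates \eqref{DT} to the tensors of
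\cite{FT18} and \cite{BDN}.

\section{Transport along light rays}
Besides $\delta$ we use the constants
\[
\kappa=\frac{1-c}{1+c},\qquad m=\frac{1+c^2}{2c},\qquad n=\frac{1-c^2}{2c}.
\]
They satisfy
\begin{equation}\label{const}
0<\kappa<\delta<1,\quad n=\delta m,\quad \kappa n=m-1,\quad n/\kappa=m+1,\quad
(1+\delta)(1-\kappa)m=1+\kappa .
\end{equation}
In particular $\kappa\delta=1-1/m=(1-c)^2/(1+c^2)$. The null components of the ideal tensor are
\[
T^{\pm\pm}=A_\pm:=he^{\pm2\phi},\qquad T^{+-}=\rho-p=\delta h .
\]
Since $s^{2c}=e^{w_++w_-}$ and
\begin{equation}\label{vac}
J^\pm=e^{w_\pm}s^{1-c},\qquad A_\pm=e^{2w_\pm}h^{\kappa\delta},
\end{equation}
the set $\Omega_M$ is compact in the $(J^+,J^-)$-plane, and $h$, $A_\pm$, and $T^{\alpha\beta}$
are continuous on it.

The sum and the difference of the two nontrivial equations in \eqref{wave} read
\begin{equation}\label{null}
\pa_\pm A_\pm+\delta\,\pa_\mp h+2\eps\,\pa_+\pa_-J^\pm=0 .
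\end{equation}
The reflection $(x,\phi)\mapsto(-x,-\phi)$ preserves this system and exchanges the labels $+$ and
$-$. Every statement below therefore has a mirror image, and we prove only one of the two.

By \eqref{XY}, system \eqref{null} is equivalent to
\begin{equation}\label{cons}
\pa_+R_1+\delta\,\pa_-h=0,\qquad \delta\,\pa_+R_2+\pa_-A_-=0,\qquad
\text{where }(R_1,R_2)=(A_+X_+,\,hY_+).
\end{equation}
With the dimensionless derivatives
\[
d_\pm=\frac{2\eps}{\theta}e^{\pm\phi}\pa_\pm,
\]
definition \eqref{XY} says that
\begin{equation}\label{dJ}
d_\mp\ln J^\pm=X_\pm-1,\qquad d_\mp\ln J^\mp=\delta(Y_\pm-1).
\end{equation}
Hence
\[
Z_\pm:=X_\pm-\delta Y_\pm=1-\delta\pm2d_\mp\phi=\frac2h\left(p-2\eps s\,\pa_\mp u^\mp\right),
\]
and admissibility means precisely that
\begin{equation}\label{cone}
Y_\pm>0\quad\text{and}\quad Z_\pm>0,\qquad\text{i.e.,}\qquad X_\pm>\delta Y_\pm>0 .
\end{equation}
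As $(1+\delta)\ln h=\ln J^++\ln J^-$ and $2\phi=\ln J^+-\ln J^-$, relations \eqref{dJ} also give
\begin{equation}\label{dh}
d_\mp\ln h=H_\pm,\qquad d_\mp\ln A_\mp=\delta K_\pm,
\end{equation}
where $H_\pm,K_\pm$ are the values at $(X_\pm,Y_\pm)$ of the functions
\[
H=\frac{X+\delta Y}{1+\delta}-1,\qquad K=\frac{(2+\delta)Y-X}{1+\delta}-1 .
\]

\begin{lemma}\label{Ltrans}
Every smooth solution satisfies
\begin{equation}\label{dR}
d_+R_1=-\delta A_+H_+,\qquad d_+R_2=-hK_+
\end{equation}
and
\begin{align}
d_\pm Y_\pm+\Bigl(\frac2{1+\delta}+H_\mp\Bigr)Y_\pm&=1+\frac{Z_\pm}{1+\delta},\label{dY}\\
d_\pm Z_\pm+\delta\Bigl(\frac2{1+\delta}+K_\mp\Bigr)Z_\pm
&=\delta Y_\pm\Bigl(Z_\mp+\frac{(1-\delta)^2}{1+\delta}\Bigr).\label{dZ}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{cons}, $d_+R_1=-\delta e^{2\phi}d_-h$ and $\delta\,d_+R_2=-e^{2\phi}d_-A_-$. With
\eqref{dh} this is \eqref{dR}. Using $d_+\ln A_+=\delta K_-$ and $d_+\ln h=H_-$, we obtain
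\[
d_+X_+=-\delta(H_++X_+K_-),\qquad d_+Y_+=-(K_++Y_+H_-),
\]
and therefore
\[
d_+Z_+=-\delta\bigl(H_+-K_++Z_+K_--Y_+(H_--\delta K_-)\bigr).
\]
Now \eqref{dY} and \eqref{dZ} follow from the identities, with $Z=X-\delta Y$,
\[
K=\frac{2Y-Z}{1+\delta}-1,\qquad H-K=\frac{2(Z-(1-\delta)Y)}{1+\delta},\qquad
H-\delta K=Z-(1-\delta).\qedhere
\]
\end{proof}

\section{Global solutions and shock profiles}
In the next two lemmas, $J$ is a smooth solution on a truncated triangle
\[
D=\{(t,x):0\le t<t_*,\ |x|\le L-t\}
\]
whose data are admissible. Both backward light rays from any point of $D$ stay in $D$.

\begin{lemma}\label{Ladm}
The solution is admissible throughout $D$.
\end{lemma}
\begin{proof}
Otherwise there is a first time $t_0\in(0,t_*)$ at which one of $Y_\pm,Z_\pm$ has a zero. For
$t\le t_0$, the right-hand sides of \eqref{dY}, \eqref{dZ} are nonnegative and all coefficients are
bounded. Thus $\pa_\pm Y_\pm\ge-CY_\pm$ and $\pa_\pm Z_\pm\ge-CZ_\pm$ there. Integration along the
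rays shows that all four functions are positive at time $t_0$, a contradiction.
\end{proof}

\begin{lemma}\label{Lmax}
If $w_\pm,W_\pm\le M$ on the base of $D$, then $w_\pm,W_\pm\le M$ throughout $D$.
\end{lemma}
\begin{proof}
We drop the subscript $+$ on $w,W,X,Y,H,K$ and first show that
\begin{equation}\label{mono}
\pa_-w\le0\ \text{ where }w\ge W,\qquad \pa_+W\le0\ \text{ where }W\ge w .
\end{equation}
By \eqref{dJ},
\[
d_-w=\frac{1+c}2\bigl(X-1-\kappa\delta(Y-1)\bigr).
\]
If $w\ge W$, then $X\le Y^{\kappa\delta}\le1+\kappa\delta(Y-1)$, which proves the first claim.

For the second, let $r=X/Y$, so that $r>\delta$ by Lemma \ref{Ladm}. The inequality $W\ge w$ means
that $1/Y\le r^m$. By \eqref{vac},
\begin{equation}\label{WR}
e^{2W}=R_1R_2^{-\kappa\delta},
\end{equation}
and so \eqref{dR} yields
\begin{equation}\label{dW}
-\frac{2(1+\delta)}\delta\,d_+W=(1+\delta)\Bigl(\frac HX-\kappa\frac KY\Bigr)
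=f_0(r)+(1+\delta)\Bigl(\kappa-\frac1r\Bigr)\frac1Y,
\end{equation}
where
\[
f_0(r)=1-\kappa(2+\delta)+\kappa r+\frac\delta r
\ \ge\ (1-\kappa\delta)+2(\sqrt{\kappa\delta}-\kappa)>0 .
\]
The right-hand side of \eqref{dW} is affine in $1/Y$ and positive at $1/Y=0$. It therefore
suffices to check its value at $1/Y=r^m$, which is
\[
f(r)=f_0(r)+(1+\delta)(\kappa r^m-r^{m-1}).
\]
We have $f(1)=0$ and, by \eqref{const},
$f'(1)=\kappa-\delta+(1+\delta)(1-(1-\kappa)m)=0$. Moreover,
\[
f''(r)=2\delta r^{-3}+(1+\delta)(m-1)r^{m-3}(\kappa mr-m+2)>0\qquad\text{for }r\ge\delta,
\]
because $\kappa m\delta=m-1$. Thus $f\ge0$ on $[\delta,\infty)$, and \eqref{mono} is proved.

Now let $\lambda>0$ and $t_0<t_*$. Suppose that $\max(w,W)-\lambda t$ attains its maximum over
$D\cap\{t\le t_0\}$ at a point with $t>0$. At this point, $\pa_-w\ge\lambda$ if $w\ge W$, and
$\pa_+W\ge\lambda$ if $W\ge w$. Both contradict \eqref{mono}. Letting $\lambda\to0$ proves the
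lemma.
\end{proof}

\emph{Proof of Assertions (i) and (ii) of Theorem 1}:
System \eqref{null} has the form
\[
\pa_+\pa_-J=\mathcal A_+(J)\,\pa_+J+\mathcal A_-(J)\,\pa_-J
\]
with matrices $\mathcal A_\pm$ that are smooth on the open quadrant. Picard iteration along the
light rays gives a unique local smooth solution, which can be continued as long as $J$ stays in a
compact subset of the quadrant and $\pa_\pm J$ stay bounded. As the right-hand side is linear in
$\pa_\pm J$, the first condition implies the second by Gronwall's inequality. So it suffices to
bound $\theta$, $|\phi|$, and $1/\theta$ on any set $D$ as above.

Lemma \ref{Lmax} bounds $\theta$. By Lemma \ref{Ladm},
\[
\pa_\pm e^{\pm\phi}<\frac p{2\eps s}<\frac\theta{2\eps},
\]
which bounds $|\phi|$. Finally, $H_+>-1$ by \eqref{cone}, and $\theta=h^{c^2/(1+c^2)}$. Hence
\eqref{dh} gives
\[
\pa_-\frac1\theta=-\frac{c^2}{1+c^2}\,\frac{e^\phi}{2\eps}H_+<\frac{e^\phi}{2\eps},
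\]
which bounds $1/\theta$. The solution thus exists on every triangle, and by uniqueness on the
whole half plane. Lemmas \ref{Ladm} and \ref{Lmax} give the remaining claims. \hfill$\Box$

\medskip
The solutions of Theorem 1 include viscous shock waves of every strength. The existence of these
waves is known \cite{FT24}; we repeat Gilbarg's argument \cite{Gi} in order to see that they are
admissible.

\begin{lemma}
Every Lax shock has an admissible dissipation profile.
\end{lemma}
\begin{proof}
After a boost and a reflection, the shock stands in a right-moving flow. Then $\rho$ is larger and
$v=\tanh\phi>0$ is smaller on its right, and the fluxes $q^\alpha=T^{\alpha1}$, $\alpha=0,1$, are
positive. The profile equation $\eps(J^\alpha)'=T^{\alpha1}-q^\alpha$ reads
\[
\eps s'=\bigl((\rho+q^1)v-q^0\bigr)\cosh\phi,\qquad
\eps s\phi'=\bigl(c^2\rho+q^0v-q^1\bigr)\cosh\phi .
\]
In the $(\rho,v)$-plane the nullclines are a convex hyperbola and a line, both decreasing. They
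meet at the two end states and enclose a lens in which $s'>0>\phi'$. On both boundary arcs the
vector field points strictly outward. On a segment joining the arcs, the points whose orbits leave
through the one or the other arc form two disjoint, nonempty, open sets. Hence some orbit stays in
the lens for all $x\in\R$. Being monotone, it connects the two states.

Along this orbit $Z_\pm>0$, because $\phi'<0$. By \eqref{dY}, $\pm Y_\pm'>0$ at any zero of
$Y_\pm$. As $Y_\pm\to1$ for $|x|\to\infty$, there are no zeros.
\end{proof}

\section{Entropy currents}
For real $z$ close to $1$ we set
\[
a=\frac12+\frac n4\Bigl(z-\frac1z\Bigr),\qquad
\gamma=\frac12+\frac\delta4\Bigl(z+\frac1z\Bigr),\qquad b=\gamma-a,\qquad
\omega=\frac{1+\kappa z}{z+\kappa}.
\]
At $z=1$ we have $a=1/2$ and $b=\delta/2$. We may thus assume that $a,b>0$ and $\gamma<1$. Define
a current $N_z(J)$ by
\[
N_z^+=A_+^ah^b,\qquad N_z^-=\omega e^{-2\phi}N_z^+=\omega A_-^{1-a}h^{2a+b-1}.
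\]
Then $N_1=J$. Since $h=e^{m(w_++w_-)}$, we can also write
\begin{equation}\label{NE}
N_z^+=A_+^{1/2}E_z,\qquad N_z^-=\omega A_-^{1/2}E_z,\qquad
E_z=\exp\Bigl(\frac n2\Bigl(zw_++\frac{w_-}z\Bigr)\Bigr).
\end{equation}
In particular, $N_z$ is continuous on $\Omega_M$ and vanishes at the vacuum. To obtain an exact
balance law for \eqref{wave}, we evaluate $N_z^+$ at $(R_1,R_2)$ in place of $(A_+,h)$.

\begin{lemma}\label{Lbal}
Every admissible solution satisfies
\begin{equation}\label{bal}
\pa_+(R_1^aR_2^b)+\pa_-N_z^-=\frac{\theta e^{-\phi}N_z^+}{2\eps}\,\Sigma_z(X_+,Y_+)
\end{equation}
with
\[
\Sigma_z(X,Y)=a\delta H\,(1-X^{a-1}Y^b)+bK\,(1-X^aY^{b-1}).
\]
\end{lemma}
\begin{proof}
By \eqref{const},
\[
1-a=\frac n{4z}\Bigl(\frac1\kappa-z\Bigr)(z+\kappa),\qquad
b=\frac{\delta n}{4z}\Bigl(\frac1\kappa-z\Bigr)(1+\kappa z),
\]
so that $\omega\delta(1-a)=b$. The substitution $z\mapsto1/z$ turns $(a,b,\omega)$ into
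$(1-a,\,2a+b-1,\,1/\omega)$, whence also $\omega(2a+b-1)=a\delta$. With \eqref{dh} and \eqref{dR}
we find
\[
d_-N_z^-=e^{-2\phi}N_z^+\,(a\delta H_++bK_+),\qquad
d_+(R_1^aR_2^b)=-N_z^+X_+^aY_+^b\Bigl(\frac{a\delta H_+}{X_+}+\frac{bK_+}{Y_+}\Bigr).
\]
Converting $d_\pm$ to $\pa_\pm$ and adding gives \eqref{bal}.
\end{proof}

The function $\Sigma_1$ takes negative values in the quadrant $X,Y>0$, for instance when
$Y>1+1/\delta$ and $X$ is small. On the cone \eqref{cone} it has the right sign.

\begin{lemma}\label{Lsign}
On the set $X>\delta Y>0$ the following holds.\\
(i) $\Sigma_1\ge0$, and $\Sigma_1(X,Y)\to0$ implies $(X,Y)\to(1,1)$. For every $\tau>0$ there is a
constant $C_\tau$ with $|Y-1|\le\tau+C_\tau\Sigma_1(X,Y)$.\\
(ii) There is an interval $I=[1,z_0]$, $z_0>1$, such that $\Sigma_z\ge0$ for all $z\in I$.
\end{lemma}
\begin{proof}
Let $r=X/Y>\delta$ and $k=(1+\delta)(a\delta+b)$. Multiplying out gives
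\begin{equation}\label{split}
(1+\delta)\Sigma_z=k\Lambda(Y)+(P_1(r)-k)Y+(k-P_2(r))Y^\gamma+(P_3(r)-k)Y^{\gamma-1},
\end{equation}
where $\Lambda(Y)=(Y-1)(1-Y^{\gamma-1})\ge0$ and
\begin{align*}
P_1&=a\delta(r+\delta)+b(2+\delta-r),\\
P_2&=a\delta(r+\delta)r^{a-1}+b(2+\delta-r)r^a,\\
P_3&=(1+\delta)(a\delta r^{a-1}+br^a).
\end{align*}
Uniformly for $z$ near $1$, the function $\Lambda$ is comparable to $Y^{\gamma-1}$ on $(0,1/2]$, to
$(Y-1)^2$ on $[1/2,2]$, and to $Y$ on $[2,\infty)$. We have $P_1(1)=P_2(1)=P_3(1)=k$ and
\begin{align*}
P_1'&=a\delta-b,\\
P_2'&=r^{a-2}\bigl(-b(1+a)r^2+a(a\delta+b(2+\delta))r-a(1-a)\delta^2\bigr),\\
P_3'&=(1+\delta)a\,r^{a-2}\bigl(br-\delta(1-a)\bigr).
\end{align*}
For $z=1$ these become
\begin{equation}\label{z1}
P_1'=0,\qquad P_2'=-\frac\delta4r^{-3/2}(3r-\delta)(r-1),\qquad
P_3'=\frac{\delta(1+\delta)}4r^{-3/2}(r-1).
\end{equation}
So for $z=1$, both $k-P_2$ and $P_3-k$ decrease strictly on $[\delta,1]$ and increase strictly on
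$[1,\infty)$. As $Y^\gamma+Y^{\gamma-1}\ge1$, we obtain
\[
(1+\delta)\Sigma_1\ge k\Lambda(Y)+\min\{k-P_2(r),\,P_3(r)-k\},
\]
and (i) follows.

For (ii), let $\lambda=P_1'$ and $\mu=P_3'(1)$. The formulas above give $P_2'(1)=\lambda+\mu$.
Both $\lambda$ and $\mu$ vanish at $z=1$, and $\lambda=(1+\delta)a-\gamma$ has the positive
$z$-derivative $(1+\delta)n/2$ there. Let $z>1$ be close to $1$, so that $\lambda>0$.

Consider first $r\ge2$. There, $r^{-a}P_2'$ and $r^{1-a}P_3'$ are polynomials in $1/r\in(0,1/2]$
whose coefficients are continuous in $z$. By \eqref{z1} they are bounded away from zero for $z=1$.
Hence $P_2'<0<P_3'$ on $[2,\infty)$ for $z$ near $1$, and by continuity also $P_2(2)<k<P_3(2)$.
Every term in \eqref{split} is then nonnegative.

For $\delta\le r\le2$, write
\[
k-P_2=-(\lambda+\mu)(r-1)+Q_2\,(r-1)^2,\qquad P_3-k=\mu(r-1)+Q_3\,(r-1)^2 .
\]
The functions $Q_2,Q_3$ are continuous in $(z,r)$ and, by \eqref{z1}, positive for $z=1$. So they
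exceed some $c_0>0$ for $z$ near $1$, and
\[
(1+\delta)\Sigma_z\ge k\Lambda+c_0(r-1)^2
+(r-1)\bigl(\lambda(Y-Y^\gamma)-\mu(Y^\gamma-Y^{\gamma-1})\bigr).
\]
On each of the three ranges of $Y$ above,
$|Y-Y^\gamma|+|Y^\gamma-Y^{\gamma-1}|\le C(\Lambda+\Lambda^{1/2})$. Since $|r-1|\le1$, the last
term is at most $2C(|\lambda|+|\mu|)(\Lambda+(r-1)^2)$ in modulus. For $z$ close enough to $1$ it
is absorbed by the first two.
\end{proof}

\emph{Proof of Assertion (iii) of Theorem 1}:
For $z=1$ we have $\theta e^{-\phi}N_1^+=h$. Adding \eqref{bal} and its mirror image gives
\[
\pa_\beta S^\beta=\frac12(\pa_+S^++\pa_-S^-)
=\frac h{8\eps}\bigl(\Sigma_1(X_+,Y_+)+\Sigma_1(X_-,Y_-)\bigr).
\]
By Lemma \ref{Lsign}(i), this is positive unless $X_\pm=Y_\pm=1$. \hfill$\Box$

\section{The inviscid limit}
We use three standard facts about functions of two variables \cite{T,D}.

(a) A sequence bounded in $L^1_{loc}$ is precompact in $W^{-1,q}_{loc}$ for $1<q<2$. A sequence
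that is precompact in $W^{-1,q}_{loc}$ for some $q>1$ and bounded in $W^{-1,\infty}_{loc}$ is
precompact in $H^{-1}_{loc}$.

(b) If two uniformly bounded sequences of vector fields converge weak-$*$ and have divergences
that are precompact in $H^{-1}_{loc}$, then their determinants converge weak-$*$ to the
determinant of the limits.

(c) A sequence of measurable functions with values in a compact set has a subsequence that
generates a Young measure $\nu_{t,x}$. If almost every $\nu_{t,x}$ is a point mass, a further
subsequence converges almost everywhere.

\begin{lemma}\label{Lcomp}
Under the assumptions of Theorem 2,\\
(i) $\eps\,\pa_\beta J_\eps\to0$ in $L^1_{loc}([0,\infty)\times\R)$,\\
(ii) for each $z\in I$, $R_1^aR_2^b-N_z^+(J_\eps)\to0$ in $L^q_{loc}([0,\infty)\times\R)$ for some
$q>1$, and $\pa_\beta N_z^\beta(J_\eps)$ is precompact in $H^{-1}_{loc}((0,\infty)\times\R)$.
\end{lemma}
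\begin{proof}
By Theorem 1, $J_\eps$ takes values in $\Omega_M$. All four functions under the derivatives in
\eqref{cons} are positive, and they are uniformly bounded at $t=0$. Integration over truncated
triangles therefore bounds $R_1$ and $R_2$ in $L^1_{loc}$, uniformly in $\eps$. Thus
$R_1^aR_2^b\le(R_1+R_2)^\gamma$ is bounded in $L^{1/\gamma}_{loc}$. For $z\in I$ the right-hand
side of \eqref{bal} is nonnegative. Testing with a nonnegative cutoff function shows that it is
bounded in $L^1_{loc}([0,\infty)\times\R)$. For $z=1$ this says that
\begin{equation}\label{diss}
\iint_{\mathcal K}h\,\Sigma_1(X_+,Y_+)\le C_{\mathcal K}\,\eps
\end{equation}
for every compact $\mathcal K\subset[0,\infty)\times\R$.

By Lemma \ref{Lsign}(i) and \eqref{diss}, $R_2-h=h(Y_+-1)\to0$ in $L^1(\mathcal K)$. Next,
\eqref{WR} and \eqref{vac} give
\[
R_1\le e^{2M}R_2^{\kappa\delta},\qquad A_+\le e^{2M}h^{\kappa\delta}.
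\]
As $\kappa\delta<1$, the functions $R_1$ are uniformly integrable on $\mathcal K$. Fix $\tau>0$. On
the part of $\mathcal K$ where $h\ge\tau$, estimate \eqref{diss} and Lemma \ref{Lsign}(i) show that
$R_1-A_+=A_+(X_+-1)$ tends to zero in measure, and hence in $L^1$. On the remaining part,
\[
|R_1-A_+|\le e^{2M}\bigl(2\tau^{\kappa\delta}+|R_2-h|^{\kappa\delta}\bigr).
\]
Letting $\eps\to0$ and then $\tau\to0$, we get $R_1-A_+\to0$ in $L^1(\mathcal K)$. Since
$R_1-A_+=2\eps\pa_-J^+$ and $\delta(R_2-h)=2\eps\pa_-J^-$, this and its mirror image prove (i).

As $A_+$ and $h$ are bounded, $R_1^aR_2^b-A_+^ah^b$ now tends to zero in measure on $\mathcal K$.
It is bounded in $L^{1/\gamma}(\mathcal K)$, so it tends to zero in $L^q(\mathcal K)$ for
$1<q<\min(2,1/\gamma)$. By \eqref{bal}, $\pa_+N_z^++\pa_-N_z^-$ is therefore the sum of a term
bounded in $L^1_{loc}$ and a term that tends to zero in $W^{-1,q}_{loc}$. As $N_z(J_\eps)$ is
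bounded, (a) completes the proof.
\end{proof}

\begin{lemma}\label{Lred}
Let $\nu$ be a probability measure on $\Omega_M$, with mean values denoted by $\av\cdot$. If
\begin{equation}\label{Tartar}
\av{N_z^+N_y^--N_z^-N_y^+}=\av{N_z^+}\av{N_y^-}-\av{N_z^-}\av{N_y^+}
\qquad\text{for all }z,y\in I,
\end{equation}
then $\nu$ is a point mass.
\end{lemma}
\begin{proof}
We may assume $\av h>0$, since otherwise $\nu$ is the point mass at the vacuum. All integrands
below are understood to vanish at the vacuum. For complex $z\ne0$ with $\operatorname{Re}z\ge0$,
\[
|E_z|\le\exp\bigl(\tfrac12nM\operatorname{Re}(z+1/z)\bigr)\qquad\text{on }\Omega_M\setminus\{0\}.
\]
The function $h\,(1+w_+^2+w_-^2)$ is bounded there as well, because $h=e^{m(w_++w_-)}$ and
$w_\pm\le M$. Consequently
\[
F(z)=\frac{z+\kappa}{1-\kappa^2}\av{A_+^{1/2}E_z},\qquad
G(z)=(1+\kappa z)\av{A_-^{1/2}E_z},\qquad \Gamma(z,y)=\av{hE_zE_y}
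\]
are holomorphic for $z,y$ in the right half plane. By dominated convergence, $\Gamma$ and its
derivatives $\Gamma_z,\Gamma_y,\Gamma_{zy}$ extend continuously to nonzero imaginary arguments.

We insert \eqref{NE} into \eqref{Tartar} and multiply by $(z+\kappa)(y+\kappa)/(1-\kappa^2)$. This
gives
\begin{equation}\label{CD}
U(z,y):=(z-y)\Gamma(z,y)=F(z)G(y)-G(z)F(y).
\end{equation}
By the identity theorem, applied to one variable at a time, \eqref{CD} holds for all $z,y$ in the
right half plane. Differentiating in $z$ and setting $y=z$ shows that $(F'G-FG')(z)=\Gamma(z,z)$.
The right-hand side of \eqref{CD} therefore yields
\[
UU_{zy}-U_zU_y=(F'G-FG')(z)\,(F'G-FG')(y)=\Gamma(z,z)\Gamma(y,y).
\]
In terms of $\Gamma$, this is
\begin{equation}\label{Liou}
\Gamma^2+(z-y)^2(\Gamma\Gamma_{zy}-\Gamma_z\Gamma_y)=\Gamma(z,z)\Gamma(y,y).
\end{equation}
Now let $z\to i\xi$ and $y\to-i\xi$ with $\xi>0$. In the limit, $E_zE_y=1$,
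$\Gamma(y,y)=\overline{\Gamma(z,z)}$, and
\[
\pa_z\ln E_z=\pa_y\ln E_y=\frac n{2\xi}V,\qquad V:=\xi w_++\frac{w_-}\xi .
\]
Thus \eqref{Liou} becomes
\[
\av h^2-n^2\bigl(\av h\av{hV^2}-\av{hV}^2\bigr)=|\Gamma(i\xi,i\xi)|^2\ge0 .
\]
With respect to the probability measure $h\nu/\av h$, this says that
\[
\operatorname{Var}\bigl(\xi w_++w_-/\xi\bigr)\le n^{-2}\qquad\text{for all }\xi>0 .
\]
Both $w_+$ and $w_-$ have finite variance. The limits $\xi\to\infty$ and $\xi\to0$ show that both
variances vanish. Hence $\nu$ consists of a mass $\lambda\in(0,1]$ at a single state $J_*\ne0$ and
a mass $1-\lambda$ at the vacuum. For $z\ne y$ in $I$, the integrand on the left of \eqref{Tartar}
does not vanish at $J_*$. So \eqref{Tartar} gives $\lambda=\lambda^2$, and $\lambda=1$.
\end{proof}

\emph{Proof of Theorem 2}:
Pass to a subsequence that generates a Young measure on $\Omega_M$. By Lemma \ref{Lcomp}(ii) and
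(b), almost every $\nu_{t,x}$ satisfies \eqref{Tartar} for all rational $z,y\in I$, and by
continuity for all $z,y\in I$. Lemma \ref{Lred} and (c) give convergence almost everywhere, and
thus in all $L^q_{loc}$, $q<\infty$. By Lemma \ref{Lcomp}, $\Delta T^{\alpha\beta}\to0$ and
\[
R_1\to A_+(J),\qquad R_2\to h(J),\qquad R_1^{1/2}R_2^{\delta/2}\to J^+
\]
in $L^1_{loc}([0,\infty)\times\R)$. We may therefore pass to the limit in the weak forms of
\eqref{cons} and of
\begin{equation}\label{second}
\pa_+\bigl(R_1^{1/2}R_2^{\delta/2}\bigr)+\pa_-J^-\ge0 .
\end{equation}
This gives \eqref{E} and proves (i). Under the assumptions of (ii), the boundary terms at $t=0$
converge by dominated convergence, which proves (ii).

For (iii), let $j$ be large. Replace $J_{in}$ by the state $(s,\phi)=(1/j,0)$ wherever $s<1/j$.
The resulting functions $w_\pm\le M-1$ are bounded, and we mollify them. A diagonal choice gives
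smooth functions $J^{(j)}:\R\to\Omega_{M-1}$ that converge to $J_{in}$ almost everywhere. Each of
them has a bounded derivative and a range that is relatively compact in the open quadrant. Take
the data $(J^{(j)},0)$, and let $j=j(\eps)\to\infty$ so slowly that $X_\pm,Y_\pm\to1$ uniformly at
$t=0$. For small $\eps$ these data are admissible and have size at most $M$, and
$\eps\pa_xJ^{(j)}\to0$ uniformly by \eqref{XY}. \hfill$\Box$

\medskip
\emph{Proof of Theorem 3}:
We use the scaling method of Chen and Frid \cite{CF}. Let $[\,\cdot\,]$ denote the mean over a
period in $x$. By \eqref{cons},
\[
q_+=[R_1+\delta h]>0\qquad\text{and}\qquad q_-=[A_-+\delta R_2]>0
\]
do not depend on $t$. They are the sum and the difference of the mean energy and momentum
densities. Exactly one state $\bar J$ satisfies $\bar A_\pm+\delta\bar h=q_\pm$, because the
equation $(q_+-\delta h)(q_--\delta h)=h^2$ has exactly one root in $[0,\min q_\pm/\delta]$, and
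this root is interior.

The data have some finite size $M$. The functions $J(\tau t,\tau x)$ solve \eqref{wave} with
$\eps/\tau$ in place of $\eps$, and the rescaling does not change the values of $X_\pm,Y_\pm$. So
they satisfy the assumptions of Theorem 2 as $\tau\to\infty$. Since their period tends to zero, any
limit is independent of $x$. By Lemma \ref{Lcomp}(i) it satisfies $A_\pm+\delta h=q_\pm$, so it
equals $\bar J$. By Lemma \ref{Lcomp}(ii), the time averages over $[0,\tau]$ of
\[
\mathcal S(t)=\bigl[R_1^{1/2}R_2^{\delta/2}+J^-\bigr]
\]
therefore tend to $\bar J^++\bar J^-$. As $\mathcal S$ is nondecreasing by \eqref{second}, it has
this limit itself.

The function $(A,h)\mapsto A^{1/2}h^{\delta/2}$ is strictly concave on the open quadrant, and its
value at $(A_\pm,h)$ is $J^\pm$. Comparison with its tangent planes at $(\bar A_\pm,\bar h)$ gives
\begin{align*}
R_1^{1/2}R_2^{\delta/2}&\le\bar J^++\frac{e^{-\bar\phi}}{2\bar\theta}(R_1-\bar A_+)
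+\frac{e^{\bar\phi}}{2\bar\theta}\,\delta(R_2-\bar h),\\
J^-&=\bar J^-+\frac{e^{\bar\phi}}{2\bar\theta}(A_--\bar A_-)
+\frac{e^{-\bar\phi}}{2\bar\theta}\,\delta(h-\bar h)-\mathcal E(J).
\end{align*}
Here $\mathcal E$ is continuous on $\Omega_M$ and positive except at $\bar J$; note that
$\mathcal E(0)=(1-\delta)\bar J^-/2$. When we add the two lines and take means, the linear terms
cancel. Thus
\[
[\mathcal E(J(t,\cdot))]\le\bar J^++\bar J^--\mathcal S(t)\to0 .
\]
Hence $J(t,\cdot)\to\bar J$ in measure and, being bounded, in every $L^q$, $q<\infty$.
\hfill$\Box$

\medskip
{\bf Remark 1.} The null components of the total tensor $\mathcal T=T+\Delta T$ are
$\mathcal T^{\pm\pm}=A_\pm X_\pm$ and $\mathcal T^{+-}=\delta h$. By Theorem 1 they stay positive.
So the $(t,x)$-block of $\mathcal T$ satisfies the dominant energy condition for all times,
however steep the solution becomes.

{\bf Remark 2.} The proofs use plane symmetry, the linear pressure law, and the particular ratio of
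heat conductivity to viscosity in \eqref{coeff}. We do not show that the limit in Theorem 2 is
independent of the subsequence. Nor do we make any claim about large solutions in the BDN frame
itself: first-order equivalence does not control large gradients, as the non-existence result of
\cite{F} illustrates.

\appendix
\section{The Freist\"uhler-Temple and BDN tensors}
Write $\Pi^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$, $\Theta=\pa_\mu u^\mu$, and
$\dot f=u^\mu\pa_\mu f$. The dissipation tensor of \cite{FT18}, as stated in \cite[Sec.~1]{FT24},
is
\begin{align*}
-\Delta T^{\alpha\beta}={}&\eta\,\Pi^{\alpha\mu}\Pi^{\beta\nu}
\bigl(\pa_\mu u_\nu+\pa_\nu u_\mu-\tfrac23g_{\mu\nu}\Theta\bigr)
+\check\zeta\,\Pi^{\alpha\beta}\Theta\\
&+\sigma\bigl(u^\alpha u^\beta\Theta-\dot u^\alpha u^\beta-u^\alpha\dot u^\beta\bigr)
+\chi\bigl(u^\alpha\pa^\beta\theta+u^\beta\pa^\alpha\theta-g^{\alpha\beta}\dot\theta\bigr)
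\end{align*}
with
\[
\sigma=\frac{\frac43\eta+\zeta}{1-c^2}-c^2\chi\theta,\qquad
\check\zeta=\zeta+c^2\sigma-c^2(1-c^2)\chi\theta .
\]
For the coefficients \eqref{coeff} we get $\sigma=\eta$, $\check\zeta=-\eta/3$, and
$\chi\,d\theta=\eps\,ds$. Since
$\pa^\alpha u^\beta=\Pi^{\alpha\mu}\pa_\mu u^\beta-u^\alpha\dot u^\beta$, the first three terms add
up to $\eps s(\pa^\alpha u^\beta+\pa^\beta u^\alpha-g^{\alpha\beta}\Theta)$. Together with the
fourth they give \eqref{DT}.

In plane symmetry, the equations depend on the viscosities only through $\sigma$ and
$\frac43\eta+\check\zeta$, and thus only through $\frac43\eta+\zeta$. Our theorems hence apply
whenever
\[
\tfrac43\eta+\zeta=2(1-c^2)\eps s\qquad\text{and}\qquad \chi\theta=\eps s/c^2 .
\]
This allows $\zeta\ge0$ also when $c^2>1/3$.

Finally, a first-order dissipation tensor for a barotropic fluid has two parts that do not depend
on the hydrodynamic frame \cite{K}. They are its transverse traceless part and the scalar
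$(\frac13\Pi_{\alpha\beta}-c^2u_\alpha u_\beta)\Delta T^{\alpha\beta}$, both evaluated on solutions
of the Euler equations, for which $\dot s=-s\Theta$. For \eqref{DT}, the former is the usual shear
stress with viscosity $\eps s$, and the latter equals $-2(\frac13-c^2)\eps s\,\Theta$. For pure
radiation these agree with the corresponding parts of the conformal BDN tensor with $\eta/s=\eps$.

\end{document}
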